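\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathbb X}
\newcommand{\cX}{\mathcal X}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfg}{\mathsf g}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Cbs}{\mathrm C_{bs}}
\newcommand{\pGW}{\mathrm p\mathbb G_{\mathrm W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{A direct proof of the equivalence of the notions of\\ pointed measured Gromov convergence}
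\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gigli, Mondino and Savar\'e proved that four notions of convergence agree for pointed metric measure spaces which are complete, separable and of finite mass on bounded sets. We give a short, self-contained proof of this theorem in the same generality.

The main step builds a common ambient space directly from the distributions of the distance matrices, by means of the Weierstrass approximation theorem. It needs neither a compactness criterion for metric measure spaces nor Gromov's reconstruction theorem, and the latter follows as a corollary.
\end{abstract}

\tableofcontents

\section{Introduction}

Gromov \cite[Chapter $3\frac12$]{Gromov} showed that a metric measure space of finite mass is determined by the distributions of the distance matrices of its finite tuples of points. Greven, Pfaffelhuber and Winter \cite[Theorem 5 and Lemma 5.8]{GPW} proved the corresponding statement for sequences of probability spaces: these distributions converge to those of a limit space exactly when all the spaces can be embedded in a single one in which the measures converge weakly.

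Gigli, Mondino and Savar\'e \cite[Theorem 3.15]{GMS} extended this to pointed spaces of possibly infinite mass, without local compactness. They proved that the following conditions, defined precisely in Section \ref{se:notions}, are equivalent:
\begin{itemize}
\item[(A)] convergence of the distributions of the distance matrices;
\item[(B)] convergence of the measures and of the base points in a common ambient space;
\item[(C)] convergence in a weighted version $\D^\psi$ of Sturm's distance \cite{Sturm}, for some weight $\psi$;
\item[(D)] convergence in a distance $\pGW$ built from cut-offs at all dyadic scales.
\end{itemize}
The resulting notion, \emph{pointed measured Gromov convergence}, is the setting of their stability results for Ricci bounds and heat flows. This paper is concerned with the equivalence theorem itself.

The difficulty is to obtain any geometric information from (A). The existing arguments proceed as follows.
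\begin{itemize}
\item For probability spaces, the proof in \cite{GPW} and the shorter one written by Janson \cite[Section 4]{Janson} first derive uniform covering estimates from (A). A compactness theorem for metric measure spaces then provides limit points, and the reconstruction theorem identifies them.
\item In \cite{GMS} the measures are cut off and the base point is encoded as a heavy atom, so that \cite{GPW} applies and gives (D). The cut-offs are then removed by transport estimates. The work on boundedly finite measures in \cite{ALW} and the recent approach through the Urysohn space in \cite{CPS} also rely on \cite{GPW} for the link with distance matrices.
\item Sampling arguments \cite{GK,XW} compare two compact spaces through their distance matrices. The sample size needed depends on both spaces, so a further uniform estimate is required in order to treat a sequence.
\end{itemize}

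Our purpose is to go from (A) to (B) directly. There are three steps.
\begin{itemize}
\item[i)] Every finite configuration in the support of the limit measure has an approximate copy in the $n$-th space, for all large $n$. The copy nearly reproduces both the mutual distances and the integrals of finitely many maxima of cones centred at the points (Lemma \ref{le:select}).
\item[ii)] Joining the points of a dense sequence to their copies by short bridges gives the ambient space.
\item[iii)] The measures converge there, because a nonnegative Lipschitz function is a supremum of cones (Lemma \ref{le:cones}).
\end{itemize}
No subsequence is extracted, so there is no unknown limit to identify. The base point and the infinite mass require no reduction. Once (B) is available, one argument gives both (C) and (D), and one argument leads from either of them back to (A) (Theorem \ref{thm:main}). Beyond basic integration theory, we use only the Weierstrass theorem on an interval and the two textbook facts stated in Section \ref{se:prel}.

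Several ingredients are borrowed. The use of moments and of the Weierstrass theorem to extract information from distance matrices comes from Gromov's analytic proof of the reconstruction theorem \cite[$3\frac12.5$--$3\frac12.7$]{Gromov}; see also the comments in \cite{Vershik}. The law of the mass near one random point is central in \cite{GPW}, and Janson \cite{Janson} computes the moments of the integral of a single cone just as we do in \eqref{eq:moments}. What differs here is that the computation is made for a whole configuration, jointly with its distance matrix, and serves to \emph{select} points rather than to bound covering numbers. The gluing is the usual one of Gromov--Hausdorff theory (cf.\ \cite[Section 7.3]{BBI} and \cite[Lemma 5.8]{GPW}), and the representation by cones is McShane's formula \cite{McShane}.

\section{Notation and preliminaries}\label{se:prel}

We write $\bar\N=\N\cup\{\infty\}$ and $t^+=\max\{t,0\}$, and $B_R(x)$ is an open ball. In this section $(X,\sfd)$ is a complete separable metric space. All measures are nonnegative and Borel.

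\subsection{Weak and narrow convergence}

Let $\Cbs(X)$ be the set of bounded continuous functions with bounded support. Measures which are finite on bounded sets converge \emph{weakly} if their integrals against every $f\in\Cbs(X)$ converge. Finite measures converge \emph{narrowly} if the same holds for every bounded continuous $f$.

By the portmanteau theorem (see e.g.\ \cite[Section 5.1]{AGS}), bounded Lipschitz functions suffice to test narrow convergence. Multiplying the measures by a Lipschitz cut-off equal to $1$ on the support of a given $f\in\Cbs(X)$, and splitting test functions into positive and negative parts, we get:
\begin{itemize}
\item[(F1)] Nonnegative Lipschitz functions with bounded support suffice to test weak convergence.
\end{itemize}

\subsection{Transport distances}

Fix a continuous, bounded, concave, non-constant $c:[0,\infty)\to[0,\infty)$ with $c(0)=0$. It is nondecreasing and positive on $(0,\infty)$, and $c\circ\sfd$ is a bounded complete distance with the same topology as $\sfd$. For probability measures $\mu,\nu$ put
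\[
W_2(\mu,\nu)^2=\inf_\gamma\int\sfd^2\dd\gamma,\qquad
W_c(\mu,\nu)=\inf_\gamma\int c\circ\sfd\dd\gamma,
\]
where $\gamma$ ranges over the couplings of $\mu$ and $\nu$. We need the following part of \cite[Theorem 6.9 and Corollary 6.13]{Villani}:
\begin{itemize}
\item[(F2)] If probability measures $\mu_n$ converge narrowly to $\mu$, then $W_c(\mu_n,\mu)\to0$. If moreover $\int\sfd^2(\cdot,o)\dd\mu_n\to\int\sfd^2(\cdot,o)\dd\mu<\infty$ for some $o\in X$, then $W_2(\mu_n,\mu)\to0$.
\end{itemize}

\section{Convergence of pointed metric measure spaces}

\subsection{The four notions of convergence}\label{se:notions}

A \emph{pointed metric measure (p.m.m.) space} $\cX=(X,\sfd,\mm,\bar x)$ consists of a complete separable metric space, a measure finite on bounded sets, and a point $\bar x\in\supp\mm$. Two such spaces are \emph{isomorphic} if some isometry between the supports preserves the measure and the base point. From now on $\cX_n=(X_n,\sfd_n,\mm_n,\bar x_n)$, $n\in\bar\N$, are p.m.m.\ spaces, and $r_n:=\sfd_n(\cdot,\bar x_n)$. The definitions below are those of \cite[Section 3.2]{GMS}.

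Let $\G^N$ be the closed set of symmetric, nonnegative $N\times N$ matrices which have zero diagonal and satisfy the triangle inequality. We use the norm $|g|=\max_{i,j}|g_{ij}|$. The distance matrix of an $N$-tuple $x$ in a metric space is denoted by $\sfg(x)\in\G^N$. For $\varphi\in\Cbs(\G^N)$ set
\[
\varphi[\cX_n]:=\int_{X_n^N}\varphi(\sfg(x))\dd\sigma_n^N(x),\qquad
\sigma_n^N:=\delta_{\bar x_n}\otimes\mm_n^{\otimes(N-1)}.
\]

\begin{definition}[Intrinsic and extrinsic convergence]
The sequence $(\cX_n)$ converges to $\cX_\infty$ \emph{intrinsically} if $\varphi[\cX_n]\to\varphi[\cX_\infty]$ for all $N\ge1$ and $\varphi\in\Cbs(\G^N)$.

It converges \emph{extrinsically} if there are isometric embeddings $\iota_n$ of $X_n$, $n\in\bar\N$, into one complete separable metric space, such that $\iota_n(\bar x_n)\to\iota_\infty(\bar x_\infty)$ and $(\iota_n)_\sharp\mm_n\to(\iota_\infty)_\sharp\mm_\infty$ weakly.
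\end{definition}

The other two notions come from a single construction. A \emph{weight} is a continuous function $w:[0,\infty)\to[0,\infty)$ with $w(0)>0$. When the integral below is finite, put
\[
z_{n,w}:=\int w(r_n)\dd\mm_n>0,\qquad \mm_{n,w}:=z_{n,w}^{-1}\,w(r_n)\,\mm_n .
\]
For $W\in\{W_2,W_c\}$ let
\[
\Delta_{w,W}(\cX_1,\cX_2):=\Big|\log\frac{z_{1,w}}{z_{2,w}}\Big|
+\inf\Big\{\sfd\big(\iota_1(\bar x_1),\iota_2(\bar x_2)\big)
+W\big((\iota_1)_\sharp\mm_{1,w},(\iota_2)_\sharp\mm_{2,w}\big)\Big\},
\]
where $\iota_1,\iota_2$ range over the isometric embeddings of $X_1,X_2$ into a common complete separable space $(Y,\sfd)$.

\begin{definition}[The distances $\D^\psi$ and $\pGW$]
A weight $\psi$ is \emph{admissible} if it is strictly positive, nonincreasing, absolutely continuous, and tends to $0$ at infinity. We write $\cX_n\in\X^\psi$ if $\int(1+r_n^2)\psi(r_n)\dd\mm_n<\infty$, and on $\X^\psi$ we define $\D^\psi:=\Delta_{\psi,W_2}$.

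Fix a Lipschitz function $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $\zeta_k(t):=\zeta(2^{-k}t)$, define
\[
\pGW:=\sum_{k\in\Z}2^{-|k|}\min\{1,\Delta_{\zeta_k,W_c}\}.
\]
\end{definition}

Both intrinsic convergence (take $N=2$) and extrinsic convergence imply the volume bound
\begin{equation}\label{eq:vol}
v(R):=\sup_{n\in\bar\N}\mm_n(B_R(\bar x_n))<\infty\qquad\text{for every }R>0.
\end{equation}
Indeed, the integrals of a nonnegative test function equal to $1$ on a large ball form a convergent, hence bounded, sequence.

\subsection{Two lemmas on cones}

Let $Q:=\bigcup_{l\ge1}\Q^l$, a countable set. Given $q\in\Q^l$ and a finite or infinite sequence $x$ of at least $l$ points in a metric space, consider the maximum of cones
\[
u_{q,x}(y):=\max_{i\le l}\big(q_i-\sfd(x_i,y)\big)^+ .
\]
If the points lie in $X_n$ we write $V_n(q,x):=\int u_{q,x}\dd\mm_n$. By dominated convergence, $V_n(q,\cdot)$ is continuous.

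\begin{lemma}[Selection of configurations]\label{le:select}
Assume that $\cX_n\to\cX_\infty$ intrinsically. Let $a\in(\supp\mm_\infty)^k$ with $a_1=\bar x_\infty$, let $Q'\subset Q$ be a finite set of vectors of length at most $k$, and let $\eps>0$. Then for every sufficiently large $n$ there is $x\in X_n^k$ with $x_1=\bar x_n$ such that
\begin{equation}\label{eq:select}
|\sfg(x)-\sfg(a)|<\eps,\qquad |V_n(q,x)-V_\infty(q,a)|<\eps\quad\text{for every }q\in Q'.
\end{equation}
\end{lemma}

\begin{proof}
For $g\in\G^k$, $n\in\bar\N$ and $x\in X_n^k$ put
\[
\chi(g):=\big(\eps-|g-\sfg(a)|\big)^+,\qquad
F_n(x):=\sum_{q\in Q'}\big(V_n(q,x)-V_\infty(q,a)\big)^2 .
\]
We claim that, for every continuous $P:\R\to\R$,
\begin{equation}\label{eq:claim}
I_n(P):=\int\chi(\sfg(x))\,P(F_n(x))\dd\sigma_n^k(x)\ \longrightarrow\ I_\infty(P).
\end{equation}

Choose $b>0$ larger than all entries of the vectors in $Q'$, and let $R:=|\sfg(a)|+\eps+b$. If $P$ is a polynomial, then $I_n(P)$ is a linear combination, with coefficients independent of $n$, of the terms
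\begin{equation}\label{eq:moments}
\int\chi(\sfg(x))\prod_{h=1}^pV_n(q^h,x)\dd\sigma_n^k(x)
=\int\chi(\sfg(x))\prod_{h=1}^pu_{q^h,x}(y_h)\dd\sigma_n^{k+p}(x,y),
\end{equation}
where $p\ge0$ and $q^1,\dots,q^p\in Q'$. The right-hand side is $\varphi[\cX_n]$ for the continuous function
\[
\varphi(g):=\chi\big((g_{ij})_{i,j\le k}\big)\prod_{h=1}^p\max_i\,(q^h_i-g_{i,k+h})^+,\qquad g\in\G^{k+p}.
\]
If $\varphi(g)\ne0$, the triangle inequality gives $g_{1j}<R$ for all $j$, and so $|g|<2R$. Thus $\varphi\in\Cbs(\G^{k+p})$, and \eqref{eq:claim} holds for polynomials.

When $x_1=\bar x_n$ and $\chi(\sfg(x))>0$, each $u_{q,x}$ with $q\in Q'$ is at most $b$ and vanishes outside $B_R(\bar x_n)$. Hence $0\le V_n(q,x)\le b\,v(R)$, and $F_n(x)$ lies in an interval $[0,M]$ independent of $n$ and $x$. It follows that $|I_n(P)|\le I_n(1)\max_{[0,M]}|P|$. The sequence $I_n(1)$ is bounded, so the Weierstrass theorem extends \eqref{eq:claim} to all continuous $P$.

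Now take $P(t):=(\eps^2-t)^+$. The integrand of $I_\infty(P)$ is continuous, nonnegative, and equal to $\eps^3$ at $a$. Every neighbourhood of $a$ has positive $\sigma_\infty^k$-measure, so $I_\infty(P)>0$. Therefore $I_n(P)>0$ for all large $n$, and the integrand of $I_n(P)$ is positive at some $x$ with $x_1=\bar x_n$. This $x$ satisfies \eqref{eq:select}.
\end{proof}

The second lemma takes place in one fixed space.

\begin{lemma}[Cones detect weak convergence]\label{le:cones}
Let $\mu_n$, $n\in\bar\N$, be measures finite on bounded sets in a complete separable space $(X,\sfd)$, and let $a=(a_i)_{i\ge1}$ be a dense sequence in $\supp\mu_\infty$. Let $a^n$ be tuples in $X$ whose lengths tend to infinity, with $a^n_i\to a_i$ for each $i$. If
\[
\int u_{q,a^n}\dd\mu_n\longrightarrow\int u_{q,a}\dd\mu_\infty\qquad\text{for every }q\in Q,
\]
then $\mu_n\to\mu_\infty$ weakly.
\end{lemma}

\begin{proof}
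Let $f\ge0$ be Lipschitz with bounded support. We first show that
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\int f\dd\mu_n\ge\int f\dd\mu_\infty .
\end{equation}
By scaling we may assume that $f$ is $1$-Lipschitz. Take $q\in\Q^l$ with $q_i<f(a_i)$ for $i\le l$. For large $n$ we have $q_i<f(a_i^n)$ for $i\le l$, and hence $u_{q,a^n}\le f$. So the left-hand side of \eqref{eq:liminf} is at least $\int u_{q,a}\dd\mu_\infty$. Let $q_i\uparrow f(a_i)$, and then $l\to\infty$. The integrands increase to $\sup_i(f(a_i)-\sfd(a_i,\cdot))^+$, which equals $f$ on $\supp\mu_\infty$ by density. Monotone convergence gives \eqref{eq:liminf}.

For the opposite inequality, choose $R$ so large that $h:=(R-\sfd(a_1,\cdot))^+\ge f$. If $s>R$ is rational, regarded as a vector of length one, then $h\le u_{s,a^n}$ for large $n$. Letting $n\to\infty$ and then $s\downarrow R$ gives $\limsup_n\int h\dd\mu_n\le\int h\dd\mu_\infty$. Subtracting \eqref{eq:liminf} for the function $h-f$, we obtain $\limsup_n\int f\dd\mu_n\le\int f\dd\mu_\infty$. We conclude by (F1).
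\end{proof}

\subsection{Proof of the equivalence}

\begin{theorem}[{\cite[Theorem 3.15]{GMS}}]\label{thm:main}
For p.m.m.\ spaces $\cX_n$, $n\in\bar\N$, these four statements are equivalent:
\begin{enumerate}[\rm(A)]
\item $\cX_n\to\cX_\infty$ intrinsically.
\item $\cX_n\to\cX_\infty$ extrinsically.
\item For some admissible weight $\psi$, all the $\cX_n$, $n\in\bar\N$, belong to $\X^\psi$, and $\D^\psi(\cX_n,\cX_\infty)\to0$.
\item $\pGW(\cX_n,\cX_\infty)\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}\ \\
\textbf{(A) $\Rightarrow$ (B). Step 1: choice of the points.}
Let $a=(a_i)_{i\ge1}$ be a dense sequence in $\supp\mm_\infty$, repetitions allowed, with $a_1=\bar x_\infty$. Write $Q$ as an increasing union of finite sets $Q_k$, where the vectors in $Q_k$ have length at most $k$. Lemma \ref{le:select}, applied to $(a_1,\dots,a_k)$, $Q_k$ and $\eps=1/k$, provides a $k$-tuple in $X_n$ for every $n\ge n_k$, and we may take $n_1<n_2<\cdots$.

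For $n_k\le n<n_{k+1}$, call this tuple $a^n$ and put $k_n:=k$. For $n<n_1$, put $a^n:=(\bar x_n)$ and $k_n:=1$. Then $k_n\to\infty$, $a_1^n=\bar x_n$, and
\begin{align}
|\sfd_n(a_i^n,a_j^n)-\sfd_\infty(a_i,a_j)|&\le 1/k_n&&\text{for }i,j\le k_n,\label{eq:dist}\\
V_n(q,a^n)&\to V_\infty(q,a)&&\text{for every }q\in Q.\label{eq:V}
\end{align}

\noindent\textbf{Step 2: the ambient space.}
In the disjoint union of the pieces $X_n$, $n\in\bar\N$, join $a_i^n$ to $a_i$ by a bridge of length $1/k_n$, for each $n\in\N$ and $i\le k_n$. Consider finite chains in which each step either crosses a bridge or stays in one piece, where its length is the distance of that piece. Let $\sfd(x,y)$ be the infimum of the lengths of the chains from $x$ to $y$. This is a finite pseudodistance, and it is positive between points of different pieces.

It restricts to the given distance on each piece. To see this, note that the pieces are linked as a star with centre $X_\infty$. So a chain which leaves a piece and ends in it has two consecutive crossings, in opposite directions, between $X_\infty$ and one and the same $X_n$. Say that they use bridges $i$ and $j$. The part of the chain formed by these crossings and the steps between them either goes from $a_i$ to $a_j$ and has length at least $2/k_n+\sfd_n(a_i^n,a_j^n)$, or goes from $a_i^n$ to $a_j^n$ and has length at least $2/k_n+\sfd_\infty(a_i,a_j)$. By \eqref{eq:dist}, replacing it with a single step shortens the chain. Repeating this removes all crossings.

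The completion $(X,\sfd)$ is therefore a complete separable space containing every $X_n$ isometrically. In it $a_i^n\to a_i$ for each $i$, and in particular $\bar x_n\to\bar x_\infty$. By \eqref{eq:V} and Lemma \ref{le:cones}, $\mm_n\to\mm_\infty$ weakly.

\medskip
\noindent\textbf{(B) $\Rightarrow$ (C) and (D).}
Regard the $X_n$ as subsets of the ambient space $(X,\sfd)$, and extend $r_n=\sfd(\cdot,\bar x_n)$ to $X$. Let $w$ be any weight such that
\begin{equation}\label{eq:S}
S:=\sup_{n\in\bar\N}\int(1+r_n)^3\,w(r_n)\dd\mm_n<\infty .
\end{equation}
We claim that
\begin{equation}\label{eq:weighted}
\int f\,w(r_n)\dd\mm_n\longrightarrow\int f\,w(r_\infty)\dd\mm_\infty
\qquad\text{for all continuous $f$ with }|f|\le(1+r_\infty)^2 .
\end{equation}
If $f$ has bounded support, this follows from weak convergence and \eqref{eq:vol}, because $w(r_n)\to w(r_\infty)$ uniformly on bounded sets. In general, we have $1+r_\infty\le L(1+r_n)$ with $L:=1+\sup_n\sfd(\bar x_n,\bar x_\infty)$. Replacing $f$ with $f\,\zeta(r_\infty/R)$ therefore changes each integral in \eqref{eq:weighted} by at most $L^3S/R$. Letting $R\to\infty$ proves the claim.

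By \eqref{eq:weighted}, $z_{n,w}\to z_{\infty,w}>0$, and $\mm_{n,w}\to\mm_{\infty,w}$ narrowly and with convergence of the second moments about $\bar x_\infty$. By (F2), $\Delta_{w,W}(\cX_n,\cX_\infty)\to0$ for both $W=W_2$ and $W=W_c$.

It remains to choose the weights. Each $\zeta_k$ satisfies \eqref{eq:S} by \eqref{eq:vol}, so dominated convergence in the series defining $\pGW$ gives (D). For (C), let $\psi$ be affine on each interval $[j,j+1]$, with
\[
\psi(j):=\frac{2^{-j}}{(j+2)^3\,v(j+1)},\qquad j=0,1,2,\dots
\]
This weight is admissible. The set $\{j\le r_n<j+1\}$ contributes at most $2^{-j}$ to the integral in \eqref{eq:S}, so $S\le2$, and (C) follows.

\medskip
\noindent\textbf{(C) $\Rightarrow$ (A) and (D) $\Rightarrow$ (A).}
Let $\varphi\in\Cbs(\G^N)$ be supported in $\{|g|\le R\}$. Under (C) take $(w,W):=(\psi,W_2)$. Under (D) take $(w,W):=(\zeta_k,W_c)$ with $2^k\ge R$. In both cases $w>0$ on $[0,R]$ and $\Delta_{w,W}(\cX_n,\cX_\infty)\to0$.

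Thus $z_{n,w}\to z_{\infty,w}$. Moreover, by Markov's inequality, there are spaces $(Y_n,\rho_n)$ containing $X_n$ and $X_\infty$ isometrically, and couplings $\gamma_n$ of $\mm_{n,w}$ and $\mm_{\infty,w}$, such that
\[
\rho_n(\bar x_n,\bar x_\infty)\to0,\qquad \gamma_n(\{\rho_n>\eta\})\to0\quad\text{for every }\eta>0 .
\]
The function $\tilde\varphi(g):=\varphi(g)/\prod_{i=2}^Nw(\min\{g_{1i},R\})$ is continuous with compact support. Let $\omega$ be its modulus of continuity. For $n\in\bar\N$ we have
\[
\varphi[\cX_n]=z_{n,w}^{N-1}J_n,\qquad\text{where}\quad
J_n:=\int\tilde\varphi\circ\sfg\dd\big(\delta_{\bar x_n}\otimes\mm_{n,w}^{\otimes(N-1)}\big).
\]
Moving each point of a tuple by at most $\eta$ changes its distance matrix by at most $2\eta$. As soon as $\rho_n(\bar x_n,\bar x_\infty)\le\eta$, integration against $\gamma_n^{\otimes(N-1)}$ therefore gives
\[
|J_n-J_\infty|\le\omega(2\eta)+2(N-1)\,\|\tilde\varphi\|_\infty\,\gamma_n(\{\rho_n>\eta\}).
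\]
Letting $n\to\infty$ and then $\eta\downarrow0$, we obtain $\varphi[\cX_n]\to\varphi[\cX_\infty]$.
\end{proof}

\subsection{The reconstruction theorem and some comments}

Nothing in this section is needed for Theorem \ref{thm:main}. We first recover the pointed reconstruction theorem \cite[Theorem 3.7]{GMS}, and with it the uniqueness of limits.

\begin{corollary}[Reconstruction]
If two p.m.m.\ spaces $\cX=(X,\sfd,\mm,\bar x)$ and $\cX'=(X',\sfd',\mm',\bar x')$ satisfy $\varphi[\cX]=\varphi[\cX']$ for all $N$ and all $\varphi\in\Cbs(\G^N)$, then they are isomorphic.
\end{corollary}

\begin{proof}
Carry out Step 1 above with $\cX_n=\cX'$ for $n\in\N$ and $\cX_\infty=\cX$. Fix $i$. The sequence $(a_i^n)_n$ is bounded in $X'$ by \eqref{eq:dist}. For rational $s>0$, \eqref{eq:V} with $q=(0,\dots,0,s)\in\Q^i$ gives $\liminf_n\mm'(B_s(a_i^n))>0$. Since $\mm'$ is finite on bounded sets, the sequence has no $2s$-separated subsequence. As $s$ is arbitrary, it is totally bounded.

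Along a diagonal subsequence, $a_i^n\to a_i'$ for every $i$. By \eqref{eq:dist}, the map $a_i\mapsto a_i'$ extends to an isometric embedding $\iota:\supp\mm\to X'$, and $\iota(\bar x)=\bar x'$. Lemma \ref{le:cones}, applied in $X'$ with $\mu_n=\mm'$ and $\mu_\infty=\iota_\sharp\mm$, gives $\mm'=\iota_\sharp\mm$. The image of $\iota$ is closed, so it equals $\supp\mm'$.
\end{proof}

\begin{remark}[Isomorphism classes]
In \cite{GMS} the theorem is stated for isomorphism classes. We have proved it for arbitrary representatives. Since (A) depends only on the classes, so do (B), (C) and (D). The embeddings built from (A) are defined on the whole of each $X_n$, whereas the return to (A) uses embeddings only on the supports of the weighted measures. Either convention for their domain therefore gives the same theorem.
\end{remark}

\begin{remark}[Probability spaces without a base point]
Suppose that the $\mm_n$ are probability measures. Replace $\sigma_n^N$ with $\mm_n^{\otimes N}$ and drop the conditions on $a_1$ and $x_1$. The proof of Lemma \ref{le:select} goes through with the bound $V_n(q,x)\le b$, and Lemma \ref{le:cones} and the gluing are unchanged. So the same argument proves the difficult implication of \cite[Theorem 5]{GPW}.
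\end{remark}

\small
\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{ALW} S.~Athreya, W.~L\"ohr and A.~Winter, \emph{The gap between Gromov-vague and Gromov--Hausdorff-vague topology}, Stochastic Process. Appl. 126 (2016), 2527--2553.

\bibitem{BBI} D.~Burago, Y.~Burago and S.~Ivanov, \emph{A course in metric geometry}, American Mathematical Society, 2001.

\bibitem{CPS} M.~Cakovi\'c, E.~Pasqualetto and T.~Schultz, \emph{Convergence of metric measure spaces via embeddings in the Urysohn universal space}, arXiv:2609.24207 (2026).

\bibitem{GK} S.~Gadgil and M.~Krishnapur, \emph{Lipschitz correspondence between metric measure spaces and random distance matrices}, arXiv:1110.6333 (2011).

\bibitem{GMS} N.~Gigli, A.~Mondino and G.~Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. (3) 111 (2015), 1071--1129; arXiv:1311.4907.

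\bibitem{GPW} A.~Greven, P.~Pfaffelhuber and A.~Winter, \emph{Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees)}, Probab. Theory Related Fields 145 (2009), 285--322.

\bibitem{Gromov} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem{Janson} S.~Janson, \emph{On the Gromov--Prohorov distance}, arXiv:2005.13505 (2020).

\bibitem{McShane} E.~J.~McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. 40 (1934), 837--842.

\bibitem{Sturm} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I}, Acta Math. 196 (2006), 65--131.

\bibitem{Vershik} A.~M.~Vershik, \emph{Random metric spaces and universality}, arXiv:math/0402263 (2004).

\bibitem{Villani} C.~Villani, \emph{Optimal transport. Old and new}, Springer, 2009.

\bibitem{XW} A.~Xu and T.~Wu, \emph{Distance-matrix Wasserstein statistics for scalable Gromov--Wasserstein learning}, arXiv:2605.14981 (2026).

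\end{thebibliography}
\end{document}
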